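\documentclass[11pt,oneside]{amsart}

\title[Conjugacy via indiscernibles]{A short proof of the conjugacy dichotomy for homogeneous digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage[marginratio=1:1]{geometry}
\usepackage{mathpazo,amssymb}
\usepackage{hyperref}

\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\set}[1]{\left\{\,#1\,\right\}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Fix}{Fix}
\newcommand{\semistar}{\mathbin{\hat{*}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\begin{abstract}
  Coskey and Ellis proved that conjugacy in the automorphism group of a countable homogeneous digraph is always smooth or Borel complete. Their proof builds automorphisms separately for the various families in Cherlin's classification. We replace these constructions with a single one: shift a sequence of indiscernibles in an Ehrenfeucht--Mostowski model, and delete the unwanted fixed points. The same argument applies to many other homogeneous structures with strong amalgamation.
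\end{abstract}

\maketitle

\section{Introduction}

This article concerns the classification, up to conjugacy, of the automorphisms of a countable homogeneous digraph. A \emph{digraph} is a set with an irreflexive, asymmetric relation $\to$, and subdigraphs and embeddings are always induced. A digraph is \emph{homogeneous} if each isomorphism between two of its finite subdigraphs is the restriction of an automorphism. The countable ones were determined by Cherlin \cite{cherlin}.

The difficulty of such a classification is measured by Borel reducibility, for which \cite{gao} is a general reference. A \emph{Borel reduction} between equivalence relations on standard Borel spaces is a Borel map under which two points are equivalent exactly when their images are. A relation is \emph{smooth} if it reduces to equality on a standard Borel space. It is \emph{Borel complete} if it reduces to isomorphism on some class of countable structures, and every such isomorphism relation reduces to it. Friedman and Stanley \cite{FS} showed that isomorphism of linear orders on $\NN$ is Borel complete. Now $\phi,\psi\in\Aut(G)$ are conjugate exactly when the structures $(G,\phi)$ and $(G,\psi)$ are isomorphic. So conjugacy in $\Aut(G)$ is Borel complete as soon as isomorphism of linear orders reduces to it.

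Foreman \cite[Theorem~76]{foreman} found such a reduction for $\QQ$, and Coskey, Ellis and Schneider \cite{CES} proved Borel completeness for the random graph. Coskey and Ellis then worked through Cherlin's list in \cite{CE1,CE2}, arriving at the following dichotomy. (The notation is explained in Section~2.)

\begin{thm}[Coskey--Ellis]
  \label{thm:main}
  Let $G$ be a countable homogeneous digraph. Conjugacy in $\Aut(G)$ is smooth if $G$ is finite or is one of $I_\infty$, $I_\infty[C_3]$, $C_3[I_\infty]$. In all other cases it is Borel complete.
\end{thm}

Their proof has separate arguments for $\QQ$, the circular digraphs, the digraphs omitting an independent set, the digraphs omitting tournaments, the generic multipartite digraphs, the generic partial order, its shuffled version, and the semigeneric digraph. Most of these build a copy of $G$ in layers, and the work lies in choosing the edges between new vertices in a way that is both legal and canonical.

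In the proof given here no such edges have to be chosen. An Ehrenfeucht--Mostowski model over a linear order $K+\ZZ$ is already a copy of $G$, and the shift of $\ZZ$ induces an automorphism of it. This automorphism has too many fixed points for us to read off $K$. But if $G$ has been suitably colored beforehand, then the moved points witness every extension axiom, so the surplus fixed points can be deleted.

Coding a structure as a fixed point set is an idea used in \cite{foreman,BM,CE1,CE2}. The closest precedent for our construction is the work of Coskey and Kossak on automorphisms of models of arithmetic \cite[Theorem~6.1]{CK}, to which we owe the device of generating a model over a linear order and shifting an appended copy of $\ZZ$. Our addition is the coloring and the deletion that it permits. Like the original proof, ours relies on the theorems of Cherlin and of Friedman--Stanley. Apart from basic Fra\"iss\'e theory, the only other result we quote is the Ehrenfeucht--Mostowski theorem.

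Section~2 sorts Cherlin's list into three types, and Section~3 gives the construction, which settles the first type. Section~4 deduces the second type from the first and treats the smooth cases. Section~5 discusses structures other than digraphs.

\section{The homogeneous digraphs}

A countable homogeneous digraph $G$ is \emph{generic} for the class of finite digraphs that embed in it. By back-and-forth, a countable digraph $N$ is isomorphic to $G$ if and only if its finite subdigraphs embed in $G$ and it has the \emph{one-point extension property}: for all finite $A\subset G$ and $v\in G\smallsetminus A$, each embedding of $A$ into $N$ extends to $A\cup\{v\}$.

We write $I_n$ for the edgeless digraph on $n\leq\infty$ vertices and $C_3$ for the directed triangle. The composite $G[H]$ is the result of substituting a copy of $H$ for each vertex of $G$. A digraph is \emph{complete multipartite} if nonadjacency is an equivalence relation, whose classes are then called \emph{parts}.

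\begin{thm}[{Cherlin \cite[pp.~74--75]{cherlin}}]
  \label{thm:cherlin}
  Up to isomorphism, every countably infinite homogeneous digraph appears in the following list.
  \begin{itemize}
  \item[(A)]
    \begin{enumerate}
    \item The generic digraph $\Gamma_{\mathcal F}$ omitting a set $\mathcal F$ of finite tournaments of size at least $3$.
    \item The generic complete multipartite digraph $n*I_\infty$ with at most $n$ parts, where $2\leq n\leq\infty$.
    \item The semigeneric digraph $\infty\semistar I_\infty$. It is generic for the complete multipartite digraphs in which the number of edges from two distinct vertices of one part to two distinct vertices of another is always even.
    \item The generic partial order $\mathcal P$, and the digraph $\mathcal P(3)$. The latter is defined on the generic $3$-colored partial order. The relation between two of its vertices depends only on their colors and their order relation, and within each color it is the order itself.
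    \item The generic digraph $\Lambda_n$ omitting $I_n$, where $2\leq n<\infty$. This includes the random tournament $\mathcal T=\Lambda_2$.
    \item The order $\QQ$, and the digraphs $S(k)$ for $k=2,3$. Here $S(k)$ is a countable dense subset of the circle, no two of whose points differ by a multiple of $2\pi/k$, with $x\to y$ when the angle from $x$ to $y$ lies in $(0,2\pi/k)$.
    \item The disjoint unions $I_n[T]$, where $T\in\{\QQ,S(2),\mathcal T\}$ and $2\leq n\leq\infty$.
    \end{enumerate}
  \item[(B)] The composites $T[I_n]$ for the same $T$ and $n$, and the hat graphs $\hat\QQ$ and $\hat{\mathcal T}$ defined in Section~4.
  \item[(C)] The digraphs $I_\infty$, $I_\infty[C_3]$ and $C_3[I_\infty]$.
  \end{itemize}
\end{thm}

We need just two features of the digraphs of type (A).

\begin{defn}
  For finite $A\subset G$ and $v\in G\smallsetminus A$, let $O(v/A)$ be the set of vertices outside $A$ that are related to each element of $A$ just as $v$ is. We say that $G$ has \emph{no algebraicity} if all the sets $O(v/A)$ are infinite.

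  A \emph{ladder} is a sequence of distinct vertices $a_0,b_0,a_1,b_1,\ldots$ such that $a_i\to b_i\to a_j$ whenever $i<j$, and no edge points from a later term to an earlier one.
\end{defn}

\begin{lem}
  \label{lem:typeA}
  Every digraph of type \textup{(A)} has no algebraicity and contains a ladder.
\end{lem}

\begin{proof}
  If some $O(v/A)$ were finite, then by adding its other elements to $A$ we could arrange that $O(v/A)=\{v\}$. So it suffices to find a \emph{twin} $v'\neq v$ in each $O(v/A)$. For a generic structure, this just means that adjoining a twin to $A\cup\{v\}$ does not take us out of the defining class.

  In (1)--(4), make the twin nonadjacent to $v$. This creates no new isomorphism type of tournament and no new part, and it preserves transitivity. It also preserves the parity condition, since $v$ and $v'$ contribute equally to any count of edges. For $\mathcal P(3)$, do this in the underlying partial order and give $v'$ the color of $v$. In (5), set $v\to v'$, so that no independent set contains both. In (6), take $v'$ sufficiently close to $v$. In (7), take a twin in the copy of $T$ containing $v$.

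  The digraphs in (3)--(7) contain a sequence with $v_i\to v_j$ for all $i<j$, and this is a ladder. Indeed the classes in (3)--(5) contain all finite linear orders (use a single color for $\mathcal P(3)$), in (6) we take an increasing sequence in a short interval or arc, and in (7) we work in one copy of $T$. For (1) and (2), consider the ladder in which each $a_i$ is adjacent to each $b_j$ and there are no other edges. It is complete bipartite and contains no tournament of size $3$, so it embeds by the one-point extension property.
\end{proof}

\section{The digraphs with a ladder and no algebraicity}

In this section we prove Borel completeness for all digraphs of type (A) at once. We use the following classical consequence of Ramsey's theorem and compactness; see \cite{EM} or \cite[\S11.2]{hodges}.

\begin{thm}[Ehrenfeucht--Mostowski]
  \label{thm:EM}
  Let $M$ be an infinite structure in a countable language, linearly ordered by one of its relations $<$. After expanding $M$ by countably many Skolem functions, one can assign to every infinite linear order $J$ a structure $M(J)$ elementarily equivalent to $M$ so that:
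  \begin{itemize}
  \item[(i)] $J$ is a suborder of $(M(J),<)$, and every element of $M(J)$ is the value $t(\bar\jmath)$ of a term at a tuple from $J$;
  \item[(ii)] for each formula $\theta$, the truth value of $\theta(j_1,\ldots,j_n)$ in $M(J)$ is the same for all $J$ and all $j_1<\cdots<j_n$ in $J$.
  \end{itemize}
  In particular each isomorphism $h\colon J\to J'$ extends to an isomorphism $\bar h\colon M(J)\to M(J')$, given by $t(\bar\jmath)\mapsto t(h\bar\jmath)$.
\end{thm}

For a linear order $L$, we order $L\times\ZZ$ lexicographically, so that each point of $L$ is replaced by a copy of $\ZZ$. One recovers $L$ from $L\times\ZZ$ by identifying any two points with only finitely many points between them. We write $\Fix(\phi)$ for the digraph induced on the fixed points of $\phi$. The \emph{reachability relation} of a digraph is the transitive closure of its edge relation.

\begin{thm}
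  \label{thm:ladder}
  Let $G$ be a countable homogeneous digraph with a ladder and no algebraicity. There is a Borel map $L\mapsto\phi_L$ from the linear orders on $\NN$ to $\Aut(G)$ such that:
  \begin{itemize}
  \item[(a)] if $L\cong L'$ then $\phi_L$ and $\phi_{L'}$ are conjugate;
  \item[(b)] the reachability relation of $\Fix(\phi_L)$ is a linear order isomorphic to $L\times\ZZ$.
  \end{itemize}
  Consequently conjugacy in $\Aut(G)$ is Borel complete.
\end{thm}

\begin{proof}
  Conjugate automorphisms have isomorphic fixed digraphs, so (b) gives the converse of (a). Thus the last sentence follows from the rest.

  Take the vertex set of $G$ to be $\NN$, and regard a ladder as a pair of functions $a,b\colon\NN\to\NN$. Choose a coloring $c\colon\NN\to\NN$ which takes every value on every set $O(v/A)$. To do so, list the countably many pairs consisting of such a set and a color, and at each step give that color to a still uncolored vertex of that set. This is possible because the sets are infinite. Vertices left over receive color $0$. Now apply Theorem~\ref{thm:EM}, once and for all, to
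  \[M=(\NN;\to,<,a,b,c),\]
  where $<$ is the usual order of $\NN$.

  Given $L$, let $K=L\times\ZZ$, and let $J=K+\ZZ$ be $K$ followed by one more copy of $\ZZ$. Let $s$ be the automorphism of $J$ which fixes $K$ pointwise and sends $z$ to $z+1$ on the final copy of $\ZZ$. It extends to an automorphism $\sigma=\bar s$ of $M(J)$. Define subdigraphs of $M(J)$ by
  \[F_L=\set{a(k),b(k)\mid k\in K}
    \qquad\text{and}\qquad
    N_L=F_L\cup\set{x\in M(J)\mid\sigma(x)\neq x}.\]
  Since $\sigma$ fixes $F_L$ pointwise, it restricts to an automorphism $\sigma_L$ of $N_L$ with $\Fix(\sigma_L)=F_L$.

  We claim that $N_L\cong G$. It is countable, and its finite subdigraphs embed in $G$ because $M(J)\equiv M$. For the one-point extension property, fix a finite $A\subset G$ and $v\in G\smallsetminus A$. By homogeneity and the choice of $c$, the structure $M$ satisfies:
  \begin{itemize}
  \item[($\star$)] for every $z$, each embedding of the digraph $A$ extends to an embedding of $A\cup\{v\}$ which sends $v$ to a point $x$ with $c(x)=z$.
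  \end{itemize}
  This is a first-order sentence, so it holds in $M(J)$. Apply it to an embedding of $A$ into $N_L$, with $z$ in the final copy of $\ZZ$. The resulting point $x$ satisfies
  \[c(\sigma(x))=\sigma(c(x))=s(z)\neq z=c(x).\]
  Hence $\sigma(x)\neq x$, and so $x\in N_L$. This proves the claim. We let $\phi_L=\pi_L\sigma_L\pi_L^{-1}$, where $\pi_L\colon N_L\to G$ is an isomorphism to be specified below.

  For (a), an isomorphism $L\to L'$ induces an isomorphism $h\colon J\to J'$ which maps $K$ onto $K'$ and satisfies $hs=s'h$. Then $\bar h$ maps $F_L$ onto $F_{L'}$ and satisfies $\bar h\sigma=\sigma'\bar h$. It therefore restricts to an isomorphism $(N_L,\sigma_L)\cong(N_{L'},\sigma_{L'})$.

  For (b), note that whenever $i<j$ in $M$, the vertices $a(i),b(i),a(j),b(j)$ are distinct and form, in this order, a directed path with no backward edges. The same then holds in $M(J)$. Order $F_L$ by replacing each $k\in K$ with $a(k)$ followed by $b(k)$. All edges of $F_L$ point forward, and each vertex reaches each later one by a path in $F_L$. So this order is the reachability relation of $F_L$. It is isomorphic to $L\times\ZZ$, since doubling every point of $\ZZ$ gives $\ZZ$ again.

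  It remains to make the map Borel. The underlying set of $J$ does not depend on $L$, so we may fix one enumeration of all expressions $t(\bar\jmath)$. The action of $\sigma$ on expressions does not depend on $L$ either. By (ii), whether the values of two given expressions are equal, or satisfy $\to$, is determined by the restriction of $L$ to a finite set. It follows that $t(\bar\jmath)\in N_L$ is a Borel condition on $L$. Construct $\pi_L$ by back-and-forth, always taking the first suitable expression or the first suitable vertex of $G$. Each choice is a Borel function of $L$, and hence so is $\phi_L$.
\end{proof}

\section{The composite digraphs and the hat graphs}

For the digraphs of type (B) we lift the automorphisms just constructed. Given a tournament $T$, adjoin a vertex $*$ with $*\to x$ for all $x\in T$. The \emph{hat graph} $\hat T$ has vertex set $(\{*\}\cup T)\times\{0,1\}$, and its edges are
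\[(x,i)\to(y,i)\quad\text{and}\quad(y,i)\to(x,1-i),\]
for each edge $x\to y$ of $\{*\}\cup T$ and each $i\in\{0,1\}$. For $T[I_n]$ we use the same lift as \cite{CE1}.

\begin{thm}
  \label{thm:typeB}
  If $G$ is of type \textup{(B)}, then conjugacy in $\Aut(G)$ is Borel complete.
\end{thm}

\begin{proof}
  We have $G=T[I_n]$ or $G=\hat T$ for a tournament $T$ of type (A). Take $\phi_L\in\Aut(T)$ from Theorem~\ref{thm:ladder} and put $F=\Fix(\phi_L)$. As $F$ is a tournament, (b) says that its edge relation is itself a linear order $<$ of type $L\times\ZZ$.

  Letting automorphisms of $T$ act on the first coordinate, with $*$ fixed, defines a continuous homomorphism $\Aut(T)\to\Aut(G)$. Let $\psi_L$ be the image of $\phi_L$. Then $L\mapsto\psi_L$ is Borel and sends isomorphic orders to conjugate automorphisms. For the converse it suffices to recover $F$, up to isomorphism, from the digraph $\Fix(\psi_L)$.

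  If $G=T[I_n]$, this digraph is $F[I_n]$, and we obtain $F$ by identifying nonadjacent vertices.

  If $G=\hat T$, it is $\hat F$. The out-neighbors of $(x,i)$ in $\hat F$ are the $(y,i)$ with $y>x$ and the $(w,1-i)$ with $w<x$, where $*$ counts as least. If $x\in F$, then $x$ has an immediate successor $x'$, and $(x',i)$ is an out-neighbor of $(x,i)$ which points to all the others. If $x=*$, the out-neighbors form a copy of $F$, and none of them points to all the others because $F$ has no least element. This singles out the two vertices $(*,i)$, and $F$ is isomorphic to the out-neighborhood of either one.
\end{proof}

The smooth cases come down to counting cycles, essentially as in \cite{CE1}.

\begin{prop}
  \label{prop:typeC}
  If $G$ is finite or of type \textup{(C)}, then conjugacy in $\Aut(G)$ is smooth.
\end{prop}

\begin{proof}
  The finite case is trivial. For $I_\infty$ a complete invariant is the \emph{cycle type}, the sequence giving the number of cycles of each length $1,2,\ldots,\infty$.

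  For $I_\infty[C_3]$, let $\rho$ send each vertex to its unique out-neighbor. The automorphisms are the permutations commuting with $\rho$. So each automorphism $\phi$ defines, together with $\rho$, an action of $\ZZ^2$, and conjugacy amounts to isomorphism of these actions. A complete invariant is the number of orbits with stabilizer $H$, for each of the countably many subgroups $H\leq\ZZ^2$.

  For $C_3[I_\infty]$, call the parts $P_i$, for $i\in\ZZ/3\ZZ$. The automorphisms are the permutations $\phi$ for which there is $r$ with $\phi(P_i)=P_{i+r}$ for all $i$, and $r$ is invariant under conjugacy. If $r=0$, then $\phi$ is classified by its triple of cycle types on the parts up to cyclic rotation, and hence by the lexicographically least rotation of this triple. If $r\neq0$, then $\phi^3$ has the same cycle type on all three parts, so this type is an invariant. It is complete: if $\psi$ has the same $r$, and a permutation $h$ of $P_0$ satisfies $h\phi^3=\psi^3h$ on $P_0$, then the map $\phi^m(x)\mapsto\psi^m(h(x))$, for $x\in P_0$ and $m=0,1,2$, is an automorphism conjugating $\phi$ to $\psi$.

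  In each case the invariant is a sequence in $\NN\cup\{\infty\}$ which is a Borel function of $\phi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  By Theorem~\ref{thm:cherlin}, $G$ is finite or of type (A), (B) or (C). Type (A) is covered by Lemma~\ref{lem:typeA} and Theorem~\ref{thm:ladder}, type (B) by Theorem~\ref{thm:typeB}, and the rest by Proposition~\ref{prop:typeC}.
\end{proof}

\section{Beyond digraphs}

We close by recording what the construction gives for other structures. Bilge and Melleray \cite{BM} showed that if a Fra\"iss\'e limit $H$ has free amalgamation, then isomorphism of its countable substructures is Borel reducible to conjugacy in $\Aut(H)$. Coskey and Ellis \cite{CE2,CE3} reached the same conclusion from certain Borel amalgamation properties, and left open whether strong amalgamation is enough.

For a relational Fra\"iss\'e limit, strong amalgamation is equivalent to having no algebraicity \cite{cameron}. Here $O(v/A)$ is the set of elements with the same quantifier-free type over $A$ as $v$. In a finite language, this is indeed enough whenever some formula orders an infinite sequence of elements.

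\begin{thm}
  Let $H$ be a countable homogeneous structure in a finite relational language, with no algebraicity. Suppose there are a quantifier-free formula $\theta(x,y)$ and elements $a_0,a_1,\ldots$ of $H$ such that $\theta(a_i,a_j)$ holds if and only if $i<j$. Then conjugacy in $\Aut(H)$ is Borel complete.
\end{thm}

\begin{proof}
  Repeat the proof of Theorem~\ref{thm:ladder} with $H$ in place of $G$, omitting the function $b$. Since the language is finite, the isomorphism type of a finite structure is described by a single formula. So ($\star$) is still first-order, and we get $N_L\cong H$ as before. The proofs of (a) and of Borelness are unchanged. In place of (b), the formula $\theta$ orders the fixed substructure $\set{a(k)\mid k\in K}$ in type $L\times\ZZ$, which again determines $L$.
\end{proof}

In particular the theorem applies to every infinite, linearly ordered Fra\"iss\'e limit in a finite relational language with strong amalgamation, and no classification of these structures is needed.

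Finally, the construction asks for a copy of $G$ that is functorial only in the linear order $L$. One cannot always realize the one-point extensions functorially over arbitrary subdigraphs: Kwiatkowska, Sullivan and Winkel \cite{KSW} have shown that the semigeneric digraph and the $\Lambda_n$ with $n\geq3$ admit no Kat\v{e}tov functor. Over linear orders, Ramsey's theorem supplies all the coherence that is required.

\end{document}
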